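# Dimension-agnostic inference at no cost using certified cross statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test is dimension-agnostic if its validity requires no assumption on how the dimension $d$ compares with the sample size $n$. Known constructions treat one statistic at a time, and sample splitting gives up a constant factor in efficiency. We show that, for testing a mean, this property is asymptotically free for every exact normal-theory test. Each such test has a twin that uses $o(n)$ more observations and has the same power, up to $o(1)$, uniformly over all dimensions and all Gaussian alternatives with unknown covariance. The twin has level $\alpha$ in finite samples for all independent mean-zero observations whose one-dimensional projections have bounded Lyapunov ratios. A converse shows that this characterizes the attainable Gaussian power functions. Without the extra observations, the loss of power can be total. The main tool turns an approximate leave-one-out identity, needed only under the alternative, into an exactly valid test. It also calibrates multiple sample splitting for an arbitrary learner, with no stability assumption under the null.

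**Keywords:** cross-fitting; dimension-agnostic inference; relative efficiency; similar tests; Stein's method.

## 1. Introduction

This paper concerns the price of a robust type I error guarantee. To test whether a $d$-dimensional mean is zero, one may use

- (A) a normal-theory test, such as Hotelling's $T^2$, which can be exact and tailored to any alternative, but presumes Gaussian data; or
- (B) a dimension-agnostic test in the sense of Kim and Ramdas [12], which keeps its level under a one-dimensional moment condition, however $d$ scales with $n$.

The usual bridge from (A) to non-Gaussian data is a central limit theorem, which restricts the dimension, the rejection region or the dependence among coordinates. Kim and Ramdas avoid these restrictions by splitting the sample, and lose a factor of $\sqrt2$ against one particular competitor. They ask whether this loss is necessary, and whether many splits can be calibrated so as to provably beat one. Behind both questions lies a broader one:

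> *Can the power of every exact normal-theory test be matched by a dimension-agnostic test, in all dimensions and without knowledge of the covariance?*

We answer it positively. Our results have four features.

- **Every test.** The competitor is any measurable test with exact size under the Gaussian null. Its twin has asymptotic relative efficiency one at Gaussian alternatives, with no condition on $d$, $\mu$ or $\Sigma$ (Theorem 2.3).
- **Finite-sample validity.** The twin needs neither Gaussianity, symmetry nor identical distributions. Conversely, every test with this guarantee is dominated by an exact normal-theory test.
- **A small but unavoidable price.** The twin uses $o(n)$ spare observations. With none, a normal-theory test can have power near one where every dimension-agnostic test has power near $\alpha$ (Theorem 2.5).
- **Multiple splits.** For arbitrary data and learners, the stability conditions behind cross-fitted central limit theorems are needed only for power (Theorem 3.1).

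### 1.1 Some guiding intuition

Suppose that a test $F\in[0,1]$ satisfied, for every dataset,
$$
F\le\alpha+\sum_i\langle v_{-i},X_i\rangle, \tag{1}
$$
where $v_{-i}$ does not depend on $X_i$. Each summand is a cross statistic: a direction is learned from some observations and evaluated on another. Given integrability, $F$ would then have level $\alpha$ for all independent mean-zero data.

We proceed in two steps. First, we show that every exact normal-theory test, once averaged over rotations, satisfies (1) approximately when the data are Gaussian. Second, since both sides of (1) are observable, we check the inequality and reject only when the check succeeds.

The second step is delicate. The check depends on $X_i$, so it biases the $i$th summand. For a martingale, optional stopping would remove this bias, but here $v_{-i}$ depends on later observations as well. We therefore average the violation of (1) over subsamples and discount the test on a logarithmic scale. The total bias then telescopes.

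### 1.2 Some related work

Gaussian null limits for particular kernel statistics have been obtained by splitting [12, 20] and by martingales [5]. Wang and Xu [22] calibrate the U-statistic of Chen and Qin [7] across regimes under a pseudo-independence model. Hotelling's test has been justified in high dimension for linear transformations of independent entries [15, 19]. General Gaussian approximations such as [8] constrain both the dimension and the rejection region. To our knowledge, no earlier result covers arbitrary tests in arbitrary dimension.

Two recent papers on scalar means are closest in method. Martinez-Taboada and Ramdas [16] use a martingale representation of the optimal Gaussian test to obtain valid and efficient tests for bounded data. Zhu and Duchi [23] prove the validity of specific tests through exact leave-one-out inequalities like (1), which they call dual certificates. Our Theorem 4.1 constructs an exact certificate from an approximate one.

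Existing calibrations of cross-fitted statistics assume stability of the learner [1, 3] or a joint limit law for the split statistics [10] under the null. We borrow several tools. The representation uses the Ornstein–Uhlenbeck interpolation of the Malliavin–Stein method [17], and the bounded score is in the spirit of Catoni [4]. Lemma A.2 is a form of the stability of bagging [21]. Checking a condition before reporting an answer resembles propose-test-release [9].

### 1.3 Paper outline and technical notation

Section 2 treats mean testing and Section 3 treats multiple splitting. Both rest on the general result of Section 4. All proofs are in Appendix A.

A test is a measurable function with values in $[0,1]$, its probability of rejection. We write $\mathbb E_{\mu,\Sigma}$ for expectation under i.i.d. $N(\mu,\Sigma)$ sampling, always with $\Sigma\succ0$. Further, $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|_2$ is the $L_2$ norm of a random variable, $[n]=\{1,\dots,n\}$, and $\Phi(z_{1-\alpha})=1-\alpha$. Constants $C$ depend only on $\alpha$, $L$ and $\epsilon$.

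## 2. One-sample mean testing

Some moment condition is unavoidable [2]. We use that of [12], without requiring continuity or identical distributions.

**Assumption 2.1 (Lyapunov ratio).** The vectors $X_1,\dots,X_n\in\mathbb R^d$ are independent with mean zero and, for a given $L\ge1$,
$$
\mathbb E|u^\top X_i|^3\le L\{\mathbb E(u^\top X_i)^2\}^{3/2}<\infty\quad\text{for all }u\in\mathbb R^d,\ i\in[n].
$$
We denote the class of such joint laws by $\mathcal P_0(L)$.

A test $\psi$ based on $m$ observations is *exact* if $\mathbb E_{0,\Sigma}\psi=\alpha$ for every $\Sigma$. To cover other tests, define the excess size
$$
e_\psi(\Sigma):=\min_{\mathcal G}\ \mathbb E_{0,\Sigma}\big[(\mathbb E_{0,\Sigma}[\psi\mid\mathcal G]-\alpha)_+\big].
$$
The minimum is over two $\sigma$-fields, generated by $\sum_iX_iX_i^\top$ and by $\sum_i(X_i-\bar X)(X_i-\bar X)^\top$. The first matrix is a complete sufficient statistic for the Gaussian null [14, Theorem 4.3.1]. Hence $e_\psi\equiv0$ for every exact test.

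### 2.1 A test statistic by rotation and cross-fitting

Fix $\epsilon\in(0,1)$ and $1\le m\le(1-\epsilon)n$. After an orthogonal change of coordinates, write the test as $\psi(z,w_2,\dots,w_m)$, where $z=\sqrt m\,\bar X$ and the $w_j$ are orthonormal contrasts of the observations. Set
$$
k=\lfloor\sqrt n\rfloor,\quad B=\lfloor(1-\epsilon/4)n/k\rfloor,\quad B'=\lfloor(1-\epsilon/2)n/k\rfloor,
$$
and $N=kB$, $N'=kB'$, $p=B'/B$, $q=(k-1)B'$. We take $n$ large, so that $q>m$.

Divide $N$ observations into $B$ folds of size $k$. Fold $b$ yields its normalized sum $\xi_b=k^{-1/2}\sum_{i\in b}X_i$ and $k-1$ orthonormal contrasts. For a set $S$ of $B'$ folds, let $z_S=B'^{-1/2}\sum_{b\in S}\xi_b$, and stack the contrasts of these folds as the rows of $W_S\in\mathbb R^{q\times d}$.

Let $O$ be a Haar orthogonal $q\times q$ matrix, $\rho_*=\sqrt{m/N'}$ and $\bar\rho=\sqrt{1-\rho^2}$. Define
$$
\begin{aligned}
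f_\rho(z,W)&:=\mathbb E_O\,\psi\big(\rho z+\bar\rho(OW)_1,(OW)_2,\dots,(OW)_m\big),\\
V(z,W)&:=\int_0^{\rho_*}\mathbb E_O\,(\nabla_1\psi)\big(\rho z+\bar\rho(OW)_1,(OW)_2,\dots,(OW)_m\big)\,d\rho,
\end{aligned}
$$
where $\nabla_1$ is the gradient in the first argument. For nonsmooth $\psi$, the function $V$ is defined by a limit in Appendix A.3. It never depends on $(\mu,\Sigma)$.

Let $F$ and $F_0$ be the averages over $S$ of $f_{\rho_*}(z_S,W_S)$ and $f_0(z_S,W_S)$. Let $v_{-b}$ be the average of $V(z_S,W_S)$ over the sets $S$ that omit fold $b$. For $i$ in fold $b$ and $c\in(0,1]$, put
$$
\ell_i:=\frac p{\sqrt{N'}}\langle v_{-b},X_i\rangle,\qquad g_i:=c\,\tau(\ell_i/c),
$$
where
$$
\tau(y):=\max\{-1,\min(y,1)\}-19L^3\min(|y|^3,1).
$$
As in a cross U-statistic, no fold is evaluated along a direction that it helped to choose.

**Proposition 2.2 (Cross representation of an arbitrary test).** *Let $M=2(20L^3)^2$. For $n\ge n_0(\epsilon)$ and all $d,\psi,\mu,\Sigma$, we have $\mathbb E_{\mu,\Sigma}F=\mathbb E_{\mu,\Sigma}\psi$ and*
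$$
\mathbb E_{\mu,\Sigma}\Big|F-F_0-\sum_ig_i\Big|+\mathbb E_{\mu,\Sigma}\Big(\sum_ig_i^2-M\Big)_+\le Cc^{-2}n^{-1/4}, \tag{2}
$$
$$
\mathbb E_{\mu,\Sigma}(F_0-\alpha)_+\le e_\psi(\Sigma)+Cn^{-1/2}. \tag{3}
$$

The twin of $\psi$ is the certified test (6) of Section 4, built from $F$ and $g_1,\dots,g_N$.

### 2.2 Dimension-agnostic validity with normal-theory power

**Theorem 2.3 (Every exact test has a dimension-agnostic twin).** *Fix $\alpha,\epsilon\in(0,1)$ and $L\ge1$. Let $d\ge1$, $1\le m\le(1-\epsilon)n$ and $\eta\in[n^{-1/5},e^{-2}]$. For every test $\psi$ based on $m$ observations, there is a test $\phi$ based on $n$ observations such that*

1. *$\sup_{P\in\mathcal P_0(L)}\mathbb E_P\phi\le\alpha$;*
2. *$\mathbb E_{\mu,\Sigma}\phi\ge\mathbb E_{\mu,\Sigma}\psi-C/\sqrt{\log(1/\eta)}$ for all $\mu$ and all $\Sigma$ with $e_\psi(\Sigma)\le\eta$.*

*In particular, if $\psi$ is exact, the loss is at most $C/\sqrt{\log n}$ at every $(\mu,\Sigma)$. Conversely, every test with property 1 is bounded above, almost everywhere, by an exact test based on $n$ observations.*

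For any set $\Theta$ of Gaussian alternatives, let $\beta_n^{\rm ex}(\Theta)$ be the maximin power among exact tests, and $\beta_n^{\rm da}(\Theta)$ the maximin power among tests with property 1. The theorem gives
$$
\beta^{\rm ex}_{\lfloor(1-\epsilon)n\rfloor}(\Theta)-\frac C{\sqrt{\log n}}\ \le\ \beta^{\rm da}_n(\Theta)\ \le\ \beta^{\rm ex}_n(\Theta),
$$
and the same holds for average power under any prior. Since $C$ does not depend on $d$ or $\psi$, we may let $\epsilon\to0$ slowly. The relative efficiency is therefore one in every regime.

**Remark 2.4.**

- *Unknown covariance.* The theorem applies to Hotelling's test for any $d<m$, to every unbiased test, and to any statistic calibrated by rotations or sign flips.
- *Known covariance.* If $\psi$ depends only on $\bar X$ and has level $\alpha$ at $\Sigma_0$, then $e_\psi(\Sigma_0)=0$. So the sharp detection results of the Gaussian sequence model [11], including those for $L_p$ and sparse alternatives, are attained at $N(\mu,\Sigma_0)$ by tests valid on all of $\mathcal P_0(L)$.
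- *The $\sqrt2$ factor.* Suppose that, under $N(0,\Sigma)$, the test $\psi$ agrees with probability tending to one with a function of $\bar X$ of asymptotic level $\alpha$. Then $e_\psi(\Sigma)\to0$. This covers the U-statistic test in the Gaussian setting where [12] computes the factor. Indeed, that statistic equals $|\bar X|^2-\operatorname{tr}(\widehat\Sigma)/m$, and the second term has negligible fluctuations.
- *Scope.* The power guarantee concerns Gaussian alternatives. For other alternatives, one can reserve a small part of the level for the test of [12], which retains its rate optimality and asymptotic validity.

### 2.3 Spare observations are necessary

The restriction $m<n$ cannot be removed, even for i.i.d. nulls.

**Theorem 2.5 (Total loss at equal sample sizes).** *For all $\alpha,\epsilon\in(0,1)$ and $n\ge2$, there are a dimension $d\le C(\alpha,\epsilon)\,n$, an exact test $\psi$ based on $n$ observations, and a prior $\pi$ on $(\mu,\Sigma)$ such that*
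$$
\int\mathbb E_{\mu,\Sigma}\psi\,d\pi\ge1-\epsilon\qquad\text{and}\qquad\int\mathbb E_{\mu,\Sigma}\phi\,d\pi\le\alpha+\epsilon
$$
*for every test $\phi$ based on $n$ observations that has level $\alpha$ over the i.i.d. members of $\mathcal P_0(8)$.*

The construction resembles secret sharing. The covariance encodes the direction of the mean, and all $n$ observations are needed to decode it. A skewed null can then forge the decoded direction without being detected.

## 3. Multiple sample splitting

We now allow an arbitrary sample space and non-Gaussian alternatives. Let $Y_1,\dots,Y_N$ be scores computed from $N$ observations. Typically, $Y_i$ is a function learned from the other observations and evaluated at $X_i$. The null hypothesis is that, whichever ordered subsample of $X_1,\dots,X_n$ is used, each score has nonpositive mean given all observations but its own.

Let $T=\sum_iY_i$. Let $T^{(i)}$ be any version of $T$ computed without the $i$th observation, and put $\Delta_i=T-T^{(i)}$. A normal approximation of $T$ by Stein's method is governed by the quantity
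$$
\mathcal E(P):=\mathbb E_P\Big|\sum_iY_i\Delta_i-1\Big|+\mathbb E_P\sum_i|Y_i|\Delta_i^2+\mathbb E_P\Big(\sum_iY_i^2-2\Big)_+ .
$$
Ordinarily it must be small under the null. The next result needs this only under the alternative.

**Theorem 3.1 (Cross-fitting without null stability).** *Let $N\le(1-\epsilon)n$, $K\ge1$ and $|Y_i|\le K^{-1/2}$. There is a test $\phi$ based on $n$ observations that has level $\alpha$ under the null and satisfies*
$$
\mathbb E_P\phi\ge P(T>z_{1-\alpha}+1/K)-C/\sqrt K
$$
*for every i.i.d. law $P$ with $\mathcal E(P)\le e^{-2K}$.*

As an application, let $\mathcal F$ be a class of functions bounded by a constant $b$. Consider the null that the observations are independent with $\mathbb Ef(X_i)\le0$ for all $f\in\mathcal F$ and all $i$. A learner maps $m\le(1-\epsilon)n$ observations, symmetrically, to some $\hat f\in\mathcal F$. Write $Pf=\int f\,dP$. Call the learner *consistent* along i.i.d. alternatives $P_n$ if there are $f_n$ with $|f_n|\le b$ and
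$$
P_nf_n^2\to1,\quad\sqrt n\,P_nf_n\to\theta\in\mathbb R,\quad\mathbb E\,P_n(\hat f-f_n)^2+n\,\mathbb E\{P_n(\hat f-f_n)\}^2\to0. \tag{4}
$$

**Corollary 3.2 (Testing on the whole sample).** *For every learner and every $\epsilon>0$, there are tests $\phi_n$ of level $\alpha$ at every $n$ such that $\liminf_n\mathbb E_{P_n}\phi_n\ge\Phi(\theta-z_{1-\alpha})-\epsilon$ whenever (4) holds.*

If $m/n\to\lambda$, a single split has limiting power $\Phi(\sqrt{1-\lambda}\,\theta-z_{1-\alpha})$. The corollary recovers the training observations for testing, although the learner may behave arbitrarily under the null.

## 4. General results for certified cross statistics

Fix $N<n$, constants $\kappa,M>0$ and $K\ge1$. Let $F$ and $g_1,\dots,g_N$ be measurable functions of $N$ observations with $F\in[0,1]$ and $|g_a|\le\kappa$. Define the *defect* and the *discount*
$$
D:=\Big(F-\alpha-\sum_ag_a\Big)_++\Big(\sum_ag_a^2-M\Big)_+,\qquad\chi(x):=\Big(1-\frac{\log(1+e^{2K}x)}K\Big)_+. \tag{5}
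$$
For $J\subseteq[n]$ with $|J|\ge N$, let $F_J$ and $D_J$ be the averages of $F$ and $D$ over all ordered $N$-tuples of distinct observations from $J$. Draw $J$ by choosing its size uniformly from $\{N+1,\dots,n\}$, and then choosing uniformly among sets of that size. The *certified test* is
$$
\phi:=\frac\alpha{\alpha+\omega}\,\mathbb E_J[\chi(D_J)F_J],\qquad\omega:=e^{-K}+\frac{3\kappa n}{n-N}+\frac{M+1}{4\kappa K}. \tag{6}
$$

**Theorem 4.1 (Exact validity from an approximate certificate).**

1. *Suppose that $\mathbb E[g_a(X_{i_1},\dots,X_{i_N})\mid X_j,\ j\ne i_a]\le0$ for all distinct $i_1,\dots,i_N$ and all $a$. Then $\mathbb E\phi\le\alpha$.*
2. *For any i.i.d. observations, $\mathbb E\phi\ge\mathbb EF-\omega/\alpha-K^{-1}\log(1+e^{2K}\mathbb ED)$.*

Part 1 assumes nothing about $F$ or about the dependence among the $g_a$. With $\kappa\asymp K^{-1/2}$, fixed $M$ and $N\le(1-\epsilon)n$, the loss in part 2 is $O(K^{-1/2})$ whenever $\mathbb ED\lesssim e^{-2K}$.

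## 5. Conclusion

For a mean, exact normal-theory tests and dimension-agnostic tests have the same Gaussian power functions, up to $o(n)$ observations. We leave three directions open.

- *Computation.* Our tests are explicit, but they average over all subsamples and rotations, and our bound on the loss decays only logarithmically. They establish what is possible and are not yet practical procedures.
- *Conservative tests.* The converse in Theorem 2.3 uses non-identically distributed nulls. If only i.i.d. validity is required, we do not know whether every conservative normal-theory test can be matched.
- *Other hypotheses.* Theorem 4.1 is not specific to means. An analogue of Proposition 2.2 would extend Theorem 2.3 to covariance and independence testing.

## Appendix A. Proofs of all results

### A.1 Two elementary lemmas

Put $C_1=20L^3$. It follows from the definition of $\tau$ that
$$
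|\tau(y)|\le C_1\min(|y|,1),\qquad|\tau(y)-y|\le C_1\min(y^2,|y|^3). \tag{7}
$$

**Lemma A.1 (A scale-free bounded score).** *If $\mathbb EY=0$ and $\mathbb E|Y|^3\le L(\mathbb EY^2)^{3/2}<\infty$, then $\mathbb E\tau(Y)\le0$.*

*Proof.* Let $\sigma^2=\mathbb EY^2$, which we may assume positive. Clipping changes $y$ by at most $|y|^3$, so the clipped variable has mean at most $\min(1,\mathbb E|Y|^3)\le L\min(1,\sigma^3)$. Hölder's inequality gives $\frac34\sigma^2\le L^{2/3}\sigma^2P(|Y|>\sigma/2)^{1/3}$. Hence
$$
\mathbb E\min(|Y|^3,1)\ge\frac{27}{512L^2}\min(1,\sigma^3).
$$
The claim follows because $512/27<19$. ∎

**Lemma A.2 (Subsample averages).** *Let $(a_S)$ be elements of a Hilbert space indexed by the $B'$-subsets of $[B]$, with $p=B'/B\in(0,1)$. Let $\bar a$ be their average and $\bar a_{-b}$ their average over $S\not\ni b$. Then*
$$
\sum_b(\bar a-\bar a_{-b})=0,\qquad\sum_b\|\bar a-\bar a_{-b}\|^2\le\frac2{1-p}\operatorname{avg}_S\|a_S\|^2 .
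$$

*Proof.* We have $\bar a-\bar a_{-b}=(1-p)^{-1}\operatorname{avg}_S[a_S(\mathbf 1\{b\in S\}-p)]$. The functions $\mathbf 1\{b\in S\}-p$ sum to zero over $b$. Their Gram matrix has operator norm $p(1-p)B/(B-1)\le2(1-p)$. Apply Bessel's inequality. ∎

### A.2 Proof of Theorem 4.1

The function $\chi$ is convex and nonincreasing, with $\chi(0)=1$. It vanishes exactly on $[x_1,\infty)$, where $x_1=e^{-2K}(e^K-1)<e^{-K}$. Set $\chi'(x_1)=0$ and define
$$
\mathcal B(y,x):=\chi(y)-\chi(x)-\chi'(x)(y-x)\ge0 .
$$

**A pointwise inequality.** We claim that, for $x,y\ge0$ and $|g|\le\kappa$,
$$
|\chi(y)-\chi(x)|\,|g|\le3\kappa\,\mathcal B(y,x)+\frac{g^2}{4\kappa K}\mathbf 1\{x<x_1\}. \tag{8}
$$
If $x\ge x_1$, then $\mathcal B(y,x)=|\chi(y)-\chi(x)|$ and (8) is clear. Otherwise, let $t=\log\{(y+e^{-2K})/(x+e^{-2K})\}$. Then $|\chi(y)-\chi(x)|\le|t|/K$ and
$$
\mathcal B(y,x)\ge\frac{e^t-1-t}K\ge\frac{\min(t^2,|t|)}{3K}.
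$$
Now (8) follows from $|t||g|\le\kappa\min(t^2,|t|)+g^2/(4\kappa)$.

**Type I error.** For $i\in J$, let $g_{i,J}$ be the average, over ordered tuples from $J$, of $\sum_a\mathbf 1\{i_a=i\}\,g_a(X_{i_1},\dots,X_{i_N})$. Then $|g_{i,J}|\le\kappa$. By (5) and Jensen's inequality,
$$
F_J\le\alpha+D_J+\sum_{i\in J}g_{i,J},\qquad\sum_{i\in J}g_{i,J}^2\le M+D_J .
$$
Multiply the first inequality by $\chi(D_J)$ and use $x\chi(x)\le e^{-K}$. Applying (8) with $x=D_J$ and $y=D_{J\setminus i}$ gives
$$
\chi(D_J)F_J\le\alpha+e^{-K}+\frac{M+1}{4\kappa K}+3\kappa\sum_{i\in J}\mathcal B(D_{J\setminus i},D_J)+\sum_{i\in J}\chi(D_{J\setminus i})\,g_{i,J}. \tag{9}
$$
Since $D_J$ is the average of $D_{J\setminus i}$ over $i\in J$, the linear parts of $\mathcal B$ cancel. Let $a_j\in[0,1]$ be the average of $\chi(D_J)$ over $|J|=j$. Then
$$
0\le\operatorname{avg}_{|J|=j}\sum_{i\in J}\mathcal B(D_{J\setminus i},D_J)=j(a_{j-1}-a_j)\le n(a_{j-1}-a_j).
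$$
Averaging (9) over $J$ and telescoping in $j$, we obtain for every dataset
$$
\mathbb E_J[\chi(D_J)F_J]\le\alpha+\omega+\mathbb E_J\sum_{i\in J}\chi(D_{J\setminus i})\,g_{i,J}.
$$
The factor $\chi(D_{J\setminus i})$ is nonnegative and does not depend on $X_i$. So each summand has nonpositive expectation, which proves part 1.

**Power.** We have $\chi(D_J)F_J\ge F_J-K^{-1}\log(1+e^{2K}D_J)$. For i.i.d. data, $\mathbb EF_J=\mathbb EF$ and $\mathbb ED_J=\mathbb ED$. Apply Jensen's inequality, and note that the factor $\alpha/(\alpha+\omega)$ costs at most $\omega/\alpha$. ∎

### A.3 Proof of Proposition 2.2

Put $r=q-m+1$. For $n\ge n_0(\epsilon)$, we have
$$
r\ge\max(\epsilon n/3,12),\qquad1-\rho_*^2\ge\epsilon/3,\qquad1-p\ge\epsilon/5 .
$$
Under $N(\mu,\Sigma)$, the vector $z_S\sim N(\sqrt{N'}\mu,\Sigma)$ is independent of $W_S$, whose rows are i.i.d. $N(0,\Sigma)$. This gives $\mathbb EF=\mathbb E\psi$.

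Replace $X_i$ by $\Sigma^{-1/2}X_i$, $\psi$ by $\psi(\Sigma^{1/2}\,\cdot)$, and $V$ accordingly by $\Sigma^{1/2}V(\Sigma^{1/2}\,\cdot)$. This leaves $F$, $F_0$ and $\ell_i$ unchanged, so we may take $\Sigma=I$. In Steps 1–3, assume that $\psi$ is smooth with bounded derivatives.

For a standard Gaussian vector $G$ and a smooth field $U$, let $\delta_G(U)=\langle G,U\rangle-\operatorname{div}U$. We use the standard bound [18, Proposition 1.3.1]
$$
\mathbb E\,\delta_G(U)^2\le\mathbb E|U|^2+\mathbb E|\nabla U|^2. \tag{10}
$$

**Step 1: a single set of folds.** Write $z=\nu+\zeta$ with $\nu=\sqrt{N'}\mu$. We show that
$$
f_{\rho_*}-f_0=\langle z,V\rangle-\operatorname{div}_zV+R,\qquad\|R\|_2\le Cn^{-1/4}, \tag{11}
$$
$$
\mathbb E|V|^2+\mathbb E|\nabla_zV|^2\le C, \tag{12}
$$
and that some function $V^\circ(z,W)$ satisfies
$$
|V^\circ|\le1,\qquad\mathbb E|V-V^\circ|^2\le Cn^{-1/2}. \tag{13}
$$

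Factor $O=O_uO'$ with independent factors. Here $O'$ is Haar, and $O_u$ acts only on rows $1,m+1,\dots,q$, with first row $u$ uniform on the unit sphere of $\mathbb R^r$. Since $O'W$ has the law of $W$, Jensen's inequality reduces (11)–(13) to the case $O'=I$.

Condition on $W_2,\dots,W_m$, and let $G\in\mathbb R^{r\times d}$ collect the other rows. For fixed $\rho\le\rho_*$, put
$$
h(x)=\psi(\rho\nu+x,W_2,\dots,W_m),\qquad\gamma_u=\rho\zeta+\bar\rho\,G^\top u,\qquad V_\rho=\mathbb E_u\nabla h(\gamma_u),
$$
so that $V=\int_0^{\rho_*}V_\rho\,d\rho$.

Let $u'$ be an independent copy of $u$, and let $s=\langle u,u'\rangle$. Given $u$ and $u'$, the vectors $\gamma_u$ and $\gamma_{u'}$ are standard Gaussian with correlation $t=\rho^2+\bar\rho^2s$. Expanding $h$ in Hermite polynomials gives
$$
\mathbb E\langle\nabla^jh(\gamma_u),\nabla^jh(\gamma_{u'})\rangle=H^{(j)}(t).
$$
Here $H$ is a power series with nonnegative coefficients and $H(1)=\mathbb Eh^2\le1$. Since $1-|t|\ge\bar\rho^2(1-|s|)$, Cauchy's estimate yields
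$$
|H^{(j)}(t)|\le C\,\mathbb Eh^2\,(1-|s|)^{-j},\qquad j=1,2. \tag{14}
$$
The same bound holds at all points between $\rho^2$ and $t$. The density of $s$ is proportional to $(1-s^2)^{(r-3)/2}$. So $\mathbb E(1-|s|)^{-4}\le C$ and $\mathbb Es^2=1/r$, whence
$$
\mathbb E\big[|s|(1-|s|)^{-2}\big]\le Cn^{-1/2}. \tag{15}
$$

Now $\mathbb E|V_\rho|^2=\mathbb EH'(t)$ and $\mathbb E|\nabla_zV_\rho|^2=\rho^2\,\mathbb EH''(t)$. Integrating over $\rho$ proves (12).

Next, let $V_\rho^\circ=\mathbb E[V_\rho\mid\zeta]$. Gaussian integration by parts gives
$$
V^\circ_\rho=\bar\rho^{-1}\,\mathbb E_\gamma\big[\gamma\{h(\rho\zeta+\bar\rho\gamma)-\tfrac12\}\big],\qquad\gamma\sim N(0,I).
$$
Hence $|V^\circ_\rho|\le1/(2\bar\rho)$, and $V^\circ=\int_0^{\rho_*}V_\rho^\circ\,d\rho$ has norm at most $\pi/4$. Also,
$$
\mathbb E|V_\rho-V_\rho^\circ|^2=\mathbb EH'(t)-H'(\rho^2)\le Cn^{-1/2}
$$
by (14), (15) and the mean value theorem. This proves (13).

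Finally, let $U=\mathbb E_u[u\,\nabla h(\gamma_u)^\top]\in\mathbb R^{r\times d}$. We have
$$
\partial_\rho f_\rho=\langle z,V_\rho\rangle-\frac\rho{\bar\rho}\langle G,U\rangle,\qquad\operatorname{div}_zV_\rho=\rho\,\mathbb E_u\Delta h(\gamma_u)=\frac\rho{\bar\rho}\operatorname{div}_GU .
$$
Therefore
$$
\partial_\rho f_\rho=\langle z,V_\rho\rangle-\operatorname{div}_zV_\rho-\frac\rho{\bar\rho}\,\delta_G(U).
$$
By (10), (14) and (15),
$$
\mathbb E\,\delta_G(U)^2\le\mathbb E[sH'(t)]+\bar\rho^2\,\mathbb E[s^2H''(t)]\le Cn^{-1/2}.
$$
Integrating over $\rho$ proves (11).

Equation (11) also gives $\langle\nu,V\rangle=f_{\rho_*}-f_0-R-\delta_\zeta(V)$. By (10) and (12),
$$
\|\langle\nu,V\rangle\|_2\le C, \tag{16}
$$
however large $\mu$ is.

**Step 2: leaving out one fold.** Write $v_S=V(z_S,W_S)$, let $v$ be the average of the $v_S$, and put $u_b=v-v_{-b}$. Define $\mathcal D_b(U)=\langle\xi_b,U\rangle-\operatorname{div}_{\xi_b}U$. Then
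$$
\langle z_S,v_S\rangle-(\operatorname{div}_zV)(z_S,W_S)=B'^{-1/2}\sum_{b\in S}\mathcal D_b(v_S),
$$
$$
\operatorname{avg}_S[\mathbf 1\{b\in S\}v_S]=p\,v_{-b}+u_b .
$$
Since $v_{-b}$ does not depend on $\xi_b$, averaging (11) over $S$ gives
$$
F-F_0=\sum_i\ell_i+B'^{-1/2}\sum_b\mathcal D_b(u_b)+\bar R,\qquad\|\bar R\|_2\le Cn^{-1/4}.
$$
By Lemma A.2, $\sum_bu_b=0$, so the common mean of the $\xi_b$ cancels from the middle sum. That sum is thus the Gaussian divergence of $(u_b)_b$ with respect to the centered vector $\xi=(\xi_b)_b$.

Apply (10), and then Lemma A.2 to the pairs $(v_S,\nabla_\xi v_S)$. Since $|\nabla_\xi v_S|=|\nabla_zV|$, the sum has second moment at most $C$ by (12). Hence
$$
\Big\|F-F_0-\sum_i\ell_i\Big\|_2\le Cn^{-1/4}. \tag{17}
$$

**Step 3: truncation.** Define $v_{-b}^\circ$ from $V^\circ$ as $v_{-b}$ is defined from $V$. For $i$ in fold $b$, put
$$
\ell_i^\circ=\frac p{\sqrt{N'}}\langle v^\circ_{-b},X_i-\mu\rangle,\qquad\ell_i'=\ell_i-\ell_i^\circ .
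$$
Then
$$
\ell'_i=\frac p{\sqrt{N'}}\langle v_{-b}-v^\circ_{-b},X_i-\mu\rangle+\frac1N\langle v_{-b},\nu\rangle .
$$
Since $p^2/N'\le1/N$, bounds (13) and (16) give $\sum_i\mathbb E(\ell_i')^2\le Cn^{-1/2}$.

Given the other folds, the $\ell_i^\circ$ in fold $b$ are i.i.d. centered Gaussians with variance at most $1/N$. Hence
$$
\sum_i\mathbb E|\ell_i^\circ|^3\le2N^{-1/2},\qquad\mathbb E\Big(\sum_i(\ell_i^\circ)^2-1\Big)_+\le\frac BN\,\mathbb E(\chi^2_k-k)_+\le\sqrt{2/k}.
$$
By (7),
$$
|g_i-\ell_i|\le8C_1c^{-2}\{|\ell_i^\circ|^3+(\ell_i')^2\},\qquad g_i^2\le M\{(\ell_i^\circ)^2+(\ell_i')^2\}.
$$
Together with (17), these bounds prove (2).

**Step 4: measurable tests.** Choose smooth $\psi_j\in[0,1]$ with bounded derivatives such that $\psi_j\to\psi$ Lebesgue almost everywhere. The map $\psi\mapsto V$ is linear. By (14) with $h=\psi_j-\psi_{j'}$, the corresponding $V_j$ form a Cauchy sequence in $L_2$ under $N(0,I)$.

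Along a subsequence, $V_j$ therefore converges Lebesgue almost everywhere, and so do the corresponding $f_{\rho_*}$ and $f_0$. Let $V$ be the limit, set to zero where it does not exist. Every $N(\mu,\Sigma)$ has a Lebesgue density, so Fatou's lemma extends (2) to $\psi$ at every $(\mu,\Sigma)$.

**Step 5: the size term.** By convexity, it suffices to bound $\mathbb E(f_0-\alpha)_+$. Haar invariance allows us to average $\psi$ over rotations of its arguments without changing $f_0$.

Averaging over rotations of all $m$ arguments produces $\mathbb E_{0,\Sigma}[\psi\mid\sum_iX_iX_i^\top]$. Jensen's inequality then gives (3) for the first $\sigma$-field.

For the second, average over rotations of $w_2,\dots,w_m$ only. The mean of $\psi$ given these arguments then equals its conditional mean given the sample covariance. Moreover, $f_0$ is the average over rotations of $W$ of
$$
r^{-1}\sum_{a\in\{1,m+1,\dots,q\}}\psi(W_a,W_2,\dots,W_m).
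$$
Given $W_2,\dots,W_m$, this quantity has that conditional mean and variance at most $1/r$. Jensen's inequality again gives (3). ∎

### A.4 Proof of Theorem 2.3

For $n<n_0(\epsilon)$, take $\phi=0$ and enlarge $C$. Otherwise, set $K=\frac12\log(1/\eta)$, $c=K^{-1/2}$ and $\kappa=C_1c$. Let $\phi$ be the test (6), with $F$, $g_i$ and $M$ from Section 2.1.

Under $\mathcal P_0(L)$, given the other observations, $\ell_i/c$ is a fixed linear function of $X_i$. Lemma A.1 thus verifies the hypothesis of Theorem 4.1(1), which proves property 1.

Since $n-N\ge\epsilon n/4$, we have $\omega\le C/\sqrt K$. If $e_\psi(\Sigma)\le\eta$, Proposition 2.2 gives
$$
\mathbb E_{\mu,\Sigma}D\le\eta+CKn^{-1/4}\le C\eta=Ce^{-2K}.
$$
Theorem 4.1(2) now proves property 2. For exact tests take $\eta=n^{-1/5}$; the claim is trivial for $n<e^{10}$ after enlarging $C$.

For the converse, fix $x_1,\dots,x_n$. Independent $X_i=\pm x_i$ with fair signs belong to $\mathcal P_0(L)$. So the average of $\phi$ over sign flips is at most $\alpha$ at every dataset. Sign flips preserve both the Gaussian null and $\sum_iX_iX_i^\top$. Hence $a:=\mathbb E_{0,\Sigma}[\phi\mid\sum_iX_iX_i^\top]\le\alpha$, and $a$ does not depend on $\Sigma$ by sufficiency. The test $\phi+(1-\phi)(\alpha-a)/(1-a)$ is exact and dominates $\phi$. ∎

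### A.5 Proof of Theorem 2.5

Let $k$ be a large integer and $\sigma^2=k^{-3/4}$. Write an observation as $X=(t,y^1,\dots,y^k,\xi)$, where $t,y^j\in\mathbb R^n$ and $\xi\in\mathbb R^k$. Thus $d\le(2k+1)n$. Let $\mathbf t$ and $\mathbf y^j$ be the $n\times n$ matrices with the observations as columns. Define $\hat s\in\mathbb R^k$ by $\hat s_j=\operatorname{tr}(\mathbf y^j\mathbf t^{-1})$.

Let $\psi$ be the one-sided $t$-test applied to $\langle\hat s,\xi_1\rangle,\dots,\langle\hat s,\xi_n\rangle$. Rotating the observations preserves the Gaussian null and leaves $\hat s$ unchanged. These $n$ scores are therefore spherically symmetric, and almost surely not all zero, so $\psi$ is exact. This argument is due to Läuter [13].

**Two priors.** Draw $\Theta_1,\dots,\Theta_k$ independently from the isotropic Gaussian law with scale $A$ on traceless $n\times n$ matrices. Below, $t,\gamma^j,\gamma',e$ are independent standard Gaussian vectors, drawn afresh for each observation, and $b>0$.

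Under the prior $\pi$, also draw $s\sim N(0,\sigma^2I_k)$ once, and let
$$
y^j=(\Theta_j+s_jI/n)\,t+b\gamma^j,\qquad\xi=s/\sqrt n+\sqrt{1+\sigma^2}\,\gamma'.
$$
Given $(\Theta,s)$, this is a nondegenerate Gaussian law. Under the null prior, let
$$
y^j=(\Theta_j+\sigma e_jI/\sqrt n)\,t+b\gamma^j,\qquad\xi=\sigma e+\gamma'.
$$
Given $\Theta$, each $u^\top X$ is a centered polynomial of degree at most two in Gaussian variables. By hypercontractivity, its $L_3$ norm is at most twice its $L_2$ norm. So these laws belong to $\mathcal P_0(8)$.

**Power of $\psi$.** Under $\pi$, the error $\hat s-s$ does not depend on $A$ and tends to zero with $b$. The noncentrality of the $t$-statistic therefore tends to $|s|/\sqrt{1+\sigma^2}$. This diverges in probability as $k\to\infty$, because $k\sigma^2=k^{1/4}$. So the average power is at least $1-\epsilon$ for $k\ge k_0(\alpha,\epsilon)$ and small $b$.

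**Indistinguishability.** Adding the noise $b\gamma^j$ cannot increase total variation, so take $b=0$. The data are then equivalent to $\mathbf t$, $\hat s$, $(\xi_i)_i$ and the traceless parts of the matrices $\mathbf y^j\mathbf t^{-1}$.

Under $\pi$, these traceless parts equal $\Theta_j$. Under the null, they equal $\Theta_j$ plus a matrix independent of $\Theta$. As $A\to\infty$, this shift has a vanishing effect in total variation, by dominated convergence. It remains to compare the laws of $(\mathbf t,\hat s,(\xi_i)_i)$.

Under the null, $\mathbf y^j\mathbf t^{-1}=\Theta_j+\sigma n^{-1/2}\,\mathbf t\operatorname{diag}(e_{1j},\dots,e_{nj})\,\mathbf t^{-1}$, so $\hat s=\sigma\sqrt n\,\bar e$. Under both priors, the four quantities
$$
\mathbf t,\qquad\hat s,\qquad(\xi_i-\bar\xi)_i,\qquad\sqrt n\,\bar\xi-\hat s
$$
are independent, and the first three have the same laws. The last is $N(0,I_k)$ under the null and $N(0,(1+\sigma^2)I_k)$ under $\pi$. By Pinsker's inequality, these laws are within $\sigma^2\sqrt k=k^{-1/4}$ in total variation.

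Choose $k\ge k_0$ with $k^{-1/4}\le\epsilon/2$, then $b$, and then $A$. The two mixtures are then within $\epsilon$ in total variation. ∎

### A.6 Proofs of Theorem 3.1 and Corollary 3.2

**Theorem 3.1.** Let $h$ increase linearly from $0$ at $z_{1-\alpha}$ to $1$ at $z_{1-\alpha}+1/K$, and be constant elsewhere. Its standard normal mean $\bar h$ is at most $\alpha$. The function
$$
w(t)=e^{t^2/2}\int_t^\infty\{h(x)-\bar h\}e^{-x^2/2}\,dx
$$
is nonnegative and solves $tw(t)-w'(t)=h(t)-\bar h$. By [6, Lemma 2.4], $w\le\sqrt{\pi/2}$, $|w'|\le2$, and $w'$ is $2K$-Lipschitz.

Apply Theorem 4.1 with $F=h(T)$, $g_i=w(T^{(i)})Y_i$, $\kappa=2K^{-1/2}$ and $M=4$. The null condition holds because $w(T^{(i)})$ is nonnegative and does not depend on the $i$th observation. Taylor's formula gives
$$
\Big|h(T)-\bar h-\sum_ig_i\Big|\le2\Big|\sum_iY_i\Delta_i-1\Big|+K\sum_i|Y_i|\Delta_i^2 .
$$
Also $g_i^2\le2Y_i^2$. Hence $\mathbb ED\le2K\mathcal E(P)$, and part 2 of Theorem 4.1 completes the proof. ∎

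**Corollary 3.2.** Let $N=\lfloor(1-\epsilon')n\rfloor$ with $\epsilon'\le\epsilon/2$. For $J\subseteq[N]$, let $U_J$ be the average of $\hat f_S(X_j)$ over training sets $S\subset J$ of size $m$ and over $j\in J\setminus S$. Put
$$
Y_i=N^{-1/2}\operatorname{avg}_{S\subseteq[N]\setminus i}\hat f_S(X_i),\qquad T^{(i)}=\frac{N-1}{\sqrt N}\,U_{[N]\setminus i},
$$
so that $T=\sqrt N\,U_{[N]}$. For fixed $K$, Theorem 3.1 applies once $N\ge b^2K$; before that, take $\phi_n=0$.

Write $U_J=\operatorname{avg}_{j\in J}f_n(X_j)+R_J$ and $N_1=\lfloor(m+N)/2\rfloor$. For $|J|=N_1$, conditioning on the training set and using Jensen's inequality gives
$$
N\,\mathbb ER_J^2\le\frac N{N_1-m}\,\mathbb E\,P_n(\hat f-f_n)^2+N\,\mathbb E\{P_n(\hat f-f_n)\}^2\to0 .
$$
For larger $J$, the remainder $R_J$ is the average of these remainders over the $N_1$-subsets of $J$. By Lemma A.2, $N\sum_i\mathbb E(R_{[N]}-R_{[N]\setminus i})^2\to0$. Since
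$$
\Delta_i=N^{-1/2}f_n(X_i)+\sqrt N\,(R_{[N]}-R_{[N]\setminus i})+N^{-1/2}R_{[N]\setminus i},
$$
we get $\sum_i\mathbb E\{\Delta_i-N^{-1/2}f_n(X_i)\}^2\to0$. The same holds with $Y_i$ in place of $\Delta_i$, by (4).

Moreover, $N^{-1}\sum_if_n(X_i)^2\to1$ in $L_2$, and $|Y_i|\le b/\sqrt N$. Thus $\mathcal E(P_n)\to0$. By the central limit theorem, $T$ converges in law to $N(\sqrt{1-\epsilon'}\,\theta,1)$. Choosing $\epsilon'$ small and then $K$ large, uniformly in $\theta$, proves the claim. ∎
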